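# Pruning a dg resolution is taking its weight-zero part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geller, Martin and Potts-Rubin proved that a dg algebra structure on the minimal free resolution of a squarefree monomial ideal survives setting variables to zero. We prove this in a few lines from the definitions, for all monomial ideals: the new resolution is the degree-zero part of the old one for a suitable grading. As in the original proof, products respect the multigrading. A separate example shows that this convention is necessary, since the statement is false for products that respect only the standard grading.

## 1. Introduction

Let $Q$ be a polynomial ring in finitely many variables over a field $\Bbbk$, and let $I\subsetneq Q$ be a monomial ideal. Let $F$ be the minimal multigraded free resolution of $Q/I$, with $F_0=Q$. Fix a set $Z$ of variables. Identify $R=Q/(Z)$ with the polynomial ring in the remaining variables, and let $I'\subseteq R$ be the image of $I$.

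A *dg algebra structure* on $F$ is an associative $Q$-bilinear product with unit $1\in F_0$ such that, for $u\in F_i$ and $v\in F_j$,

$$uv\in F_{i+j},\qquad uv=(-1)^{ij}vu,\qquad \partial(uv)=\partial(u)v+(-1)^i u\,\partial(v),$$

and $u^2=0$ when $i$ is odd. It is *multigraded* if multidegrees add under multiplication. The main result of Geller, Martin and Potts-Rubin is the following.

**Pruning theorem** [GMP, Theorem 5.7 and Corollary 5.8]. *If $I$ is squarefree and $F$ has a multigraded dg algebra structure, then so does the minimal $R$-free resolution of $R/I'$.*

The word "multigraded" is not written in their statement, but their proof requires it. The proof starts from Katthän's structure theorem [K, Theorem 3.6], which assumes a multigraded product. Its Step 3 then uses that the resulting map preserves multidegrees. Theorem 3 below shows that the statement is false without this convention.

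### Earlier work

To my knowledge, the argument in [GMP] is the simplest proof of the pruning theorem in the literature. It has four parts:

1. Katthän's theorem presents $F$ as a quotient of the Taylor dg algebra.
2. A second dg ideal of the Taylor algebra is constructed and pushed forward to $F$.
3. The quotient is compared with the output of Boocher's pruning algorithm, which is a minimal resolution by Boocher's theorem [B].
4. The process is repeated for each variable in $Z$.

There are two recent related results. Buchanan, Chau and Mermin [BCM, Lemma 3.8] prove an analogue for their more restrictive "Morse-DG" property by restricting Morse matchings. Nelson [N, §2.1], who cites [GMP] for the pruning theorem, locates the small resolution inside the large one for arbitrary monomial ideals. He uses this, with a multigraded reference product, to transfer non-associativity criteria from $I'$ to $I$.

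Restricting a resolution to a set of multidegrees is a classical idea, known as the restriction lemma [GHP, HHZ]. The exactness argument below is an instance of it, and is given in full. Sköldberg [S] notes, in an example on the Fano matroid, that such a restriction is a subalgebra.

### What is new

- **A direct proof (Theorem 1).** We obtain the small resolution as a subalgebra instead of a quotient, which removes all four parts above. The proof treats all of $Z$ at once and does not need $I$ to be squarefree. Proposition 2 recovers the additional description of the pruned complex in [GMP, Theorem 5.7].
- **Necessity of the grading convention (Theorem 3).** We construct a squarefree ideal for which $F$ has a standard graded dg algebra structure, while the minimal resolution of $R/I'$ has no dg algebra structure at all.

Section 2 contains the entire proof of the pruning theorem. It does not depend on the later sections.

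## 2. The proof

Give the variables in $Z$ *weight* $1$ and all other variables weight $0$. This coarsens the multigrading. For a multigraded $Q$-module $M$, write $M^{(d)}$ for its component of weight $d$, which is an $R$-module. Thus $Q^{(0)}=R$ and $I^{(0)}=I'$.

**Theorem 1.** *For every monomial ideal $I\subsetneq Q$, the complex $F^{(0)}$ is the minimal $R$-free resolution of $R/I'$. Every multigraded dg algebra structure on $F$ restricts to one on $F^{(0)}$.*

*Proof.* The exact complex $F\to Q/I\to0$ is the direct sum of its weight components. Hence $F^{(0)}\to R/I'\to0$ is exact.

Choose a multihomogeneous basis of $F$. By minimality, a basis element $e\in F_{i+1}$ has $\partial e\ne0$, and it has the same weight as $\partial e\in F_i$. By induction from $F_0=Q$, all weights in $F$ are nonnegative. So a monomial times a basis element has weight $0$ exactly when both factors do. Therefore $F^{(0)}$ is free over $R$ on the basis elements of weight $0$. Its matrices are submatrices of those of $F$, so it is minimal.

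Finally, $1\in F^{(0)}$, and $F^{(0)}F^{(0)}\subseteq F^{(0)}$ because weights add. The dg algebra axioms hold in $F^{(0)}$ because they hold in $F$. ∎

For a facet ideal or an edge ideal, take $Z$ to be the set of deleted vertices. This gives the corollaries in [GMP] on facet-induced subcomplexes and induced subgraphs.

The proof uses the multigrading of the product only to obtain $F^{(0)}F^{(0)}\subseteq F^{(0)}$. It applies equally to any ideal that is homogeneous for both degree and weight, with any product satisfying this inclusion.

## 3. Agreement with the pruned complex

Theorem 5.7 of [GMP] also identifies two models of the small resolution. We check that both are $F^{(0)}$.

The first is Boocher's *pruning* $P(F,Z)$. Write the differentials in multihomogeneous bases. For $i=1,2,\dots$ in turn, set the variables of $Z$ to zero in the matrix of $\partial_i$. Then delete its zero columns, the corresponding basis elements of $F_i$, and the corresponding rows of $\partial_{i+1}$.

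The second uses the Taylor complex $T$ on the minimal generators $m_1,\dots,m_t$ of $I$. It has a basis $e_U$, for $U\subseteq\{1,\dots,t\}$, where $e_U$ has multidegree $m_U=\operatorname{lcm}(m_i:i\in U)$. Its differential is

$$\partial e_U=\sum_{i\in U}(-1)^{|\{j\in U:\,j<i\}|}\,\frac{m_U}{m_{U\setminus i}}\,e_{U\setminus i}.$$

Let $\mathbb I\subseteq T$ be spanned by all $e_U$ and $\partial e_U$ for which some variable of $Z$ divides $m_U$.

**Proposition 2.** *We have $P(F,Z)=F^{(0)}$. If $\pi\colon T\to F$ is a surjection of multigraded dg algebras, then $(F/\pi(\mathbb I))\otimes_QR\cong F^{(0)}$ as dg algebras.*

*Proof.* Suppose that the surviving rows of $\partial_i$ are exactly those of weight $0$, as is true for $i=1$. In a column of positive weight, the surviving entries have positive weight, so they become zero. A column of weight $0$ is nonzero, has entries in $R$, and is supported on rows of weight $0$, so it is unchanged. By induction, $P(F,Z)=F^{(0)}$.

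Write $M^+=\bigoplus_{d>0}M^{(d)}$. Then $T^+=\mathbb I+(Z)T$, so $F^+=\pi(\mathbb I)+(Z)F$. Hence $(F/\pi(\mathbb I))\otimes_QR=F/F^+$. Since $F$ is the direct sum of the dg subalgebra $F^{(0)}$ and the dg ideal $F^+$, this quotient is isomorphic to $F^{(0)}$. ∎

## 4. The grading convention cannot be dropped

This section serves only to show that the pruning theorem does not extend to arbitrary products.

**Theorem 3.** *Let $Q=\Bbbk[x_1,\dots,x_6,y,z,p,q,r,s]$, over any field, and let $Z=\{p,q,r,s\}$. Let $I$ be generated by the nine squarefree monomials*

$$m_i=yz\,x_ix_{i+1}\quad(1\le i\le5),$$

$$m_6=x_2x_3yp,\qquad m_7=x_2x_3yq,\qquad m_8=x_2x_3zr,\qquad m_9=x_2x_3zs.$$

*Then $F$ has a dg algebra structure that respects the standard grading. The minimal $R$-free resolution of $R/I'$ has no dg algebra structure, graded or not.*

We use two published results.

**(A)** [BPS, Lemma 2.2]. Let $\Delta$ be a simplicial complex on the indices of the generators of a monomial ideal $I$. The subcomplex of $T$ spanned by the $e_U$ with $U\in\Delta$ resolves $Q/I$ if and only if, for every monomial $m$, the subcomplex of $\Delta$ induced on $\{i:m_i\mid m\}$ is empty or $\Bbbk$-acyclic.

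**(B)** [A1]; see also [A2, Theorem 2.3.1]. The minimal free resolution of

$$\Bbbk[x_2,x_3,x_4,x_5]/(x_2^2,\;x_2x_3,\;x_3x_4,\;x_4x_5,\;x_5^2)$$

over $\Bbbk[x_2,x_3,x_4,x_5]$ has no dg algebra structure. No internal grading is imposed on the product. A direct proof in this generality is in [N, §1.3].

The idea is that, for a multigraded product on $F$, the failure of associativity is divisible by $y^2z^2$. The generators $m_6,\dots,m_9$ supply boundaries with coefficients $y$ and $z$. Once we give up the multigrading, these boundaries can cancel the failure.

### Step 1. The resolution

Let $\Delta$ have facets $1245$, $234$, $267$ and $289$. For a monomial $m$, put $V=\{i:m_i\mid m\}$. The generators satisfy two rules.

1. If $V$ meets two of the sets $\{1,\dots,5\}$, $\{6,7\}$, $\{8,9\}$, then $2\in V$.
2. If $1,3\in V$, then $2\in V$. If $3,5\in V$, then $4\in V$.

If $2\in V$, the subcomplex induced on $V$ is a cone. Otherwise, the rules show that $V$ is a face of $\Delta$ or is $\{3,4,5\}$, which induces a path. By (A), $\Delta$ supports a resolution $L$ of $Q/I$.

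The only unit entry in the differential of $L$ occurs in

$$\partial e_{234}=x_2e_{34}-e_{24}+x_5e_{23}.$$

Hence $F=L/(Qe_{234}+Q\,\partial e_{234})$ is the minimal resolution. Its basis consists of the $e_U$ with $U\in\Delta\setminus\{24,234\}$.

The resolution has length $4$, and $F_4=Q\omega$, where $\omega=e_{1245}$ has multidegree $yz\,x_1\cdots x_6$. Exactness gives the following.

> **(★)** Every cycle in $F_3$ is a multiple of $\partial\omega$. In particular, a multihomogeneous cycle in $F_3$ is zero unless its multidegree is divisible by $x_1\cdots x_6$.

We also record

$$\partial e_{267}=z\,e_{67}-p\,e_{27}+q\,e_{26},\qquad \partial e_{289}=y\,e_{89}-r\,e_{29}+s\,e_{28}.\tag{1}$$

### Step 2. The pruned resolution has no dg algebra structure

By Theorem 1, the minimal resolution of $R/I'$ is $F^{(0)}$. It is spanned over $R$ by the basis elements $e_U$ with $U\subseteq\{1,\dots,5\}$.

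Substitute $y,z\mapsto1$, $x_1\mapsto x_2$ and $x_6\mapsto x_5$. This sends $m_1,\dots,m_5$ to the generators in (B). It preserves their least common multiples, because $x_1$ occurs only together with $x_2$, and $x_6$ only together with $x_5$.

The substitution therefore turns $F^{(0)}$ into the complex built as in Step 1 from the facets $1245$, $234$ and the generators in (B). Rule 2 still holds, so this complex is a resolution. It is minimal because all matrix entries of $F^{(0)}$ lie in $(x_1,\dots,x_6)$. Base change preserves dg algebra structures, so by (B) there is none on $F^{(0)}$.

### Step 3. A multigraded product in low degrees

Below, $a,b,c\in F_1$ and $f\in F_2$. Write $a_i$ for the coefficient of $e_i$ in $a$, and $f_{ij}$ for the coefficient of $e_{ij}$ in $f$. Put $[b,c]_{ij}=b_ic_j-b_jc_i$.

Choose multigraded bilinear products $F_1\times F_1\to F_2$ and $F_1\times F_2\to F_3$, the first alternating, such that

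$$\partial(bc)=\partial(b)c-\partial(c)b,\qquad \partial(af)=\partial(a)f-a\,\partial(f).\tag{2}$$

They exist because, on basis elements, the right sides are multihomogeneous cycles and hence boundaries. We may take

$$e_1e_5=yz\,e_{15},\qquad e_6e_7=x_2x_3y\,e_{67},\qquad e_8e_9=x_2x_3z\,e_{89}.$$

Each of $x_1,x_6,p,q,r,s$ divides only one generator. So, by multidegree, $e_{15}$, $e_{67}$ and $e_{89}$ occur in no other product $e_ie_j$ with $i<j$. Thus

$$(bc)_{15}=yz[b,c]_{15},\quad (bc)_{67}=x_2x_3y[b,c]_{67},\quad (bc)_{89}=x_2x_3z[b,c]_{89}.\tag{3}$$

For $g\in\{e_{267},e_{289}\}$, the element $e_i\,\partial(g)-m_ig$ is a cycle whose multidegree involves at most four of $x_1,\dots,x_6$. It vanishes by (★). Hence

$$a\,\partial(g)=\partial(a)g\qquad\text{for all }g\in Qe_{267}+Qe_{289}.\tag{4}$$

Let $A$ be the alternating trilinear map with $A(e_i,e_j,e_k)=e_i(e_je_k)$ for $i<j<k$. By (2),

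$$\partial(a(bc))=\partial(a)\,bc-\partial(b)\,ac+\partial(c)\,ab,$$

which is alternating in $a,b,c$. So $D(a,b,c)=a(bc)-A(a,b,c)$ is always a cycle.

The monomial $m_im_jm_k$ is divisible by $x_1\cdots x_6$ only when $\{i,j,k\}=\{1,3,5\}$, and it then equals $y^3z^3x_1\cdots x_6$. Moreover, $D$ is alternating in its last two arguments, and $D(e_1,e_3,e_5)=0$. By (★), there are therefore scalars $\alpha,\beta\in\Bbbk$ with

$$a(bc)=A(a,b,c)+y^2z^2\bigl(\alpha\,a_3[b,c]_{15}+\beta\,a_5[b,c]_{13}\bigr)\partial\omega.\tag{5}$$

### Step 4. Correcting the product

Define an alternating map $H\colon F_1\times F_1\to F_3$ by

$$H(b,c)=\bigl(yz[b,c]_{13}-x_2x_3[b,c]_{67}\bigr)e_{289}-x_2x_3[b,c]_{89}\,e_{267}.$$

Define new products by

$$b*c=bc+\partial H(b,c),$$

$$a*f=af-H(a,\partial f)-\bigl(\alpha\,yz\,a_3f_{15}+\beta\,z\,a_5(f_{67}+f_{89})\bigr)\partial\omega.$$

The first is alternating. The rules (2) hold for $*$, since $\partial(b*c)=\partial(bc)$ and

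$$\partial(a*f)=\partial(a)f-a\,\partial(f)-\partial H(a,\partial f)=\partial(a)f-a*\partial f.$$

From (1) and (3) we get

$$(b*c)_{15}=yz[b,c]_{15},\qquad (b*c)_{67}+(b*c)_{89}=y^2z[b,c]_{13}.$$

So, for $f=b*c$, the multiple of $\partial\omega$ in the definition of $a*f$ cancels the one in (5). Using (2) and (4) on the remaining terms gives

$$a*(b*c)=A(a,b,c)+\partial(a)H(b,c)-\partial(b)H(a,c)+\partial(c)H(a,b).$$

The right side is alternating in $a,b,c$. Setting $f*a=a*f$, we conclude that

$$(a*b)*c=c*(a*b)=a*(b*c).$$

Let $F_0$ act by scalar multiplication. All the dg algebra axioms now hold in total homological degree at most $3$.

### Step 5. The remaining degrees

For $u\in F_i$ and $v\in F_j$ with $i,j\ge1$, put

$$B(u,v)=\partial u*v+(-1)^i\,u*\partial v.$$

This is a cycle once the product is defined and satisfies the Leibniz rule in degree $i+j-1$.

If $i+j=4$, let $u*v$ be the unique element of $F_4$ with boundary $B(u,v)$. If $i+j\ge5$, put $u*v=0$. The Leibniz rule holds in this case too, because $F$ has no nonzero cycles in degrees at least $4$.

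The graded commutator and the associator are now chain maps $F^{\otimes2}\to F$ and $F^{\otimes3}\to F$ that vanish in degrees at most $3$. Their values in degree $4$ are cycles, hence zero, and $F$ vanishes in higher degrees. Squares of elements of $F_1$ vanish by construction, and squares of elements of $F_3$ lie in $F_6=0$. So $*$ is a dg algebra structure.

Finally, the relevant standard degrees are

$$\deg e_i=4,\qquad \deg e_{67}=\deg e_{89}=5,$$

$$\deg e_{15}=\deg e_{267}=\deg e_{289}=6,\qquad \deg\omega=8.$$

Every formula in Step 4 is therefore homogeneous for the standard grading. The products with values in $F_4$ are homogeneous by uniqueness. This proves Theorem 3. ∎

By Theorem 1, this resolution $F$ has no multigraded dg algebra structure, although it has a standard graded one. The ideal is not an edge ideal, so the example does not conflict with the classification of trees and cycles in [GMP].
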